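\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Cp}{Im}
\newcommand{\co}{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\title{Two-parameter crossings and the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We express the problem of moving a fold arc of a Morse 2-function across a disk as a system of equations in fundamental groups. The problem is decidable when the source has dimension three. It is undecidable on every closed connected oriented manifold of higher dimension, in every homotopy class of maps to the sphere and for every index of indefinite fold, even when the critical image is fixed and the fibers are connected. In dimension four we also give a criterion in terms of vanishing cycles, and use it to find the exact obstruction to a Reidemeister-3 crossing that is not always possible.
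\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Generic maps to surfaces are usually studied through pictures of their critical values, and are simplified by pushing the arcs in such a picture past each other. Not every push comes from a homotopy of the map. Williams \cite[Theorem 2.4]{W} characterized those that do: a fold arc can be pushed across a disk exactly when some horizontal distribution keeps its vanishing set away from the vanishing sets of the other critical points. This \emph{disjointness condition} quantifies over all horizontal distributions, so it leaves open how to tell whether a given push is possible. We replace it by an algebraic condition and determine the dimensions in which an algorithm can decide it.

\begin{df}
Let $M$ be a closed $n$-manifold, $n\geq3$, and let $B$ be a surface. A smooth map $f\co M\to B$ is a \emph{Morse 2-function} if its critical points are folds and cusps, and the only multiple points of $f|_{\crit f}$ are transverse crossings of two fold arcs. It is \emph{indefinite} if it has no definite folds, and \emph{fiber-connected} if all its fibers are connected.
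\end{df}

Indefinite maps are open, so for them it suffices to check that the regular fibers are connected. A \emph{lune} is a subset of $B$ given in local coordinates by
\[\Delta=\{(u,v):|u|\leq1,\ 0\leq v\leq\lambda(u)\},\]
where $\lambda\co\R\to[0,\infty)$ is smooth and is positive exactly on $(-1,1)$. Let $\varphi$ be a fold arc that $f$ maps diffeomorphically onto the bottom edge of $\Delta$. Fix a \emph{Morse chart} near $\varphi$, in which
\[f(u,x,y)=(u,\,|y|^2-|x|^2),\qquad x\in\R^k,\quad y\in\R^{n-1-k}.\]
We call $k$ the \emph{index} of $\varphi$ and assume $1\leq k\leq n-2$. The rest of the critical image is assumed to be in general position with respect to $\partial\Delta$ and is otherwise arbitrary. For $n=4$, the lune is on the higher-genus side of $\varphi$ when $k=1$ and on the lower-genus side when $k=2$.

\begin{df}
The arc $\varphi$ \emph{moves across} $\Delta$ if there is a smooth homotopy $f_t$, $t\in I=[0,1]$, of $f=f_0$ with the following properties. Each $f_t$ has only folds and cusps, and the critical set changes by an isotopy. The point of $\varphi$ that starts over $(u,0)$ lies over $(u,t\lambda(u))$ at time $t$. All other critical values are stationary.
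\end{df}

Such a homotopy is generically a sequence of 2-parameter crossings in the sense of \cite{GK1,W}. Section~\ref{criteria} shows that it exists exactly when a system of equations, with one unknown for each edge and one equation for each face of the diagram in $\Delta$, can be solved (Theorem~\ref{finite}). For $n=3$ the equations are linear, and we get an algorithm. For $n=4$ and $k=1$, if the fibers have genus at least 2 and are to remain connected, the equations disappear and only a labelling of the regions by curves is needed (Theorem~\ref{labels}).

Section~\ref{undecidable} contains the main result, Theorem~\ref{main}: \emph{in no dimension $n\geq4$ is there an algorithm that decides whether $\varphi$ moves across $\Delta$}. This remains so after one prescribes the closed oriented manifold, the homotopy class of the map to $S^2$ and the index. It holds, for instance, for fiber-connected indefinite maps $S^4\to S^2$ that all have the same critical image. Section~\ref{refinements} shows that in dimension four the problem stays undecidable if the fibers must remain connected during a genus-decreasing movement, or if the image of $\varphi$ has no crossings. For algorithmic purposes a map is given by finite cut-and-paste data, for example as in \cite{GK2}. The format is immaterial, because our examples are concatenations of blocks from a finite list.

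The earlier work closest to ours is the following. Besides the disjointness condition, \cite{W} gives criteria for individual crossings, using the vanishing sets of \cite{BH}. Hayano \cite{H} computed the effect of Reidemeister-2 crossings on monodromy, and Baykur and Saeki \cite{BS} compiled a list of moves that are always realizable. Gompf \cite{Go} found fiber-connected maps with no section over a disk. Hillman and Pedrotti \cite{HP} gave an algebraic criterion, similar in spirit to Theorem~\ref{finite}, for extending sections of Lefschetz fibrations. The group theory that we use is Mihailova's fiber product \cite{Mih}, arranged as in Miller's groups with unsolvable conjugacy problem \cite{Mil,BMV}. It was applied to Hurwitz equivalence in \cite{LT}. Our results also show that Propositions 2.9 and 2.11 of \cite{W} need further hypotheses; see Example~\ref{r3ex} and Theorem~\ref{nocrossings}.

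\section{Algebraic criteria for 2-parameter crossings}\label{criteria}

For $z\in\Delta$, let $\E_z$ be the space of submanifolds of $f^{-1}(z)\setminus\crit f$ that are diffeomorphic to $S^{n-2-k}$. When $z=(u,v)$ and $v>0$ is small, $\E_z$ contains the \emph{vanishing sphere} $\{(u,0,y):|y|^2=v\}$.

\begin{df}
A \emph{membrane} is a smooth family of spheres $S_z\in\E_z$, $z\in\Delta\setminus f(\varphi)$, that consists of the vanishing spheres near $f(\varphi)$.
\end{df}

The next lemma is a metric-free form of \cite[Theorem 2.4]{W}. We give a full proof because everything else rests on it.

\begin{lemma}\label{membrane}
The arc $\varphi$ moves across $\Delta$ if and only if there is a membrane. Every movement changes the regular fibers over the interior of $\Delta$ by surgery on the spheres of a membrane, and every membrane occurs in this way.
\end{lemma}

\begin{proof}
Suppose there is a membrane. Since $f$ is a submersion near its spheres, it extends slightly beyond $\Delta$. Near $f(\varphi)$ the Morse chart parametrizes fiberwise tubular neighborhoods of the spheres, and this parametrization extends along vertical lines. So for some $\delta>0$ the Morse chart extends to
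\[\{|u|<1+\delta,\ |x|^2<\delta,\ |y|^2<\lambda(u)+\delta\}.\]
Choose nonincreasing cutoff functions $\chi$ and $\eta$ on $[0,\infty)$, equal to 1 at 0, with compact supports in $[0,\delta)$ and $[0,1)$ respectively, and with $|\eta'|<1+\delta/\max\lambda$. In the chart put
\begin{equation}\label{push}
f_t=\Bigl(u,\ |y|^2-|x|^2+t\lambda(u)\,\eta\Bigl(\frac{|y|^2}{\lambda(u)+\delta}\Bigr)\chi(|x|^2)\Bigr),
\end{equation}
and put $f_t=f$ elsewhere. The second coordinate has positive derivative in $|y|^2$ and negative derivative in $|x|^2$. Hence the only critical points in the chart are the folds $x=y=0$, and $f_t$ is a movement. It changes the fibers by surgery on the $S_z$.

Conversely, let $f_t$ be a movement, and let $\Phi\subset I\times M$ be the track of $\varphi$. We construct a vector field $\xi$ on $(I\times M)\setminus\Phi$ that projects to $\partial_t$ and preserves the map $(t,p)\mapsto f_t(p)$. These conditions survive partitions of unity, so we may work locally. There is no difficulty at regular points. Near a critical point outside $\Phi$, choose coordinates in which $f_t=(u,h(t,u,q))$. The critical set is cut out transversely by $\partial_qh=0$, and $\partial_th$ vanishes on it because the critical values are stationary. Thus $\partial_th=\sum b_i\partial_{q_i}h$ for smooth functions $b_i$, and we take $\xi=\partial_t-\sum b_i\partial_{q_i}$. Near $\Phi$, the parametrized Morse lemma extends the Morse chart to coordinates in which $f_t=(u,t\lambda(u)+|y|^2-|x|^2)$. There we take
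\[\xi=\partial_t+\lambda(u)\,\frac{x\cdot\partial_x-y\cdot\partial_y}{2(|x|^2+|y|^2)}.\]

For $z=(u,v)\in\Delta\setminus f(\varphi)$, let $S_z$ be the set of points of $f^{-1}(z)$ that flow into $\Phi$. They arrive at time $v/\lambda(u)$, and shortly before this they form the sphere $\{x=0,\ |y|^2=v-t\lambda(u)\}$. The backward flow of this sphere exists until time 0, since $M$ is compact and $\Phi$ does not lie over $z$ at earlier times. So the $S_z$ form a smooth family of spheres of regular points. For small $v$ the trajectories never leave the chart, so this family is a membrane. Finally, let $z$ be a regular value in the interior of $\Delta$. On $\{(t,p):f_t(p)=z\}$ the function $t$ has a single critical point, with attaching sphere $S_z$.
\end{proof}

Choose a finite graph in $\Delta$ that contains $\partial\Delta$ and all critical values, has the cusps and crossings among its vertices, and has disks as faces. Over each open edge or face $e$ outside $f(\varphi)$, the regular parts of the fibers form a trivial bundle. Write $\E_e$ for the corresponding space of spheres. A compact family of spheres can be pushed into nearby fibers, uniquely up to isotopy. This gives maps of fundamental groupoids from each cell to the adjacent cells of higher dimension.

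A \emph{marking} consists of a sphere over each vertex outside $f(\varphi)$ and a path of spheres over each edge outside $f(\varphi)$. The path must join the spheres at the ends of the edge, and must consist of vanishing spheres near an end that lies on $f(\varphi)$. Push a marking into a face $T$, using the vanishing spheres along $f(\varphi)$. This gives a loop in $\E_T$. If the path over each edge $e$ is changed by an element $x_e\in\pi_1(\E_e)$, the loop is nullhomotopic exactly when
\begin{equation}\label{face}
g_0\,\iota_1(x_{e_1})^{\pm1}g_1\cdots\iota_s(x_{e_s})^{\pm1}g_s=1\quad\text{in }\pi_1(\E_T).
\end{equation}
Here $e_1,\dots,e_s$ are the edges of $T$ outside $f(\varphi)$, the homomorphisms $\iota_i$ are induced by pushing into $T$, and the constants $g_i$ are determined by the marking.

\begin{thm}\label{finite}
The arc $\varphi$ moves across $\Delta$ if and only if, for some marking, the equations \eqref{face} have a common solution. Whether they do depends only on the components of the spaces $\E_z$ that the marking selects at the vertices.
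\end{thm}

\begin{proof}
A membrane restricts to a marking for which $x_e=1$ is a solution. Conversely, a solution gives a family of spheres over the graph. It extends to a neighborhood of the graph because $f$ is a submersion near the spheres, and it extends over each face by \eqref{face}. After smoothing it is a membrane, so Lemma~\ref{membrane} applies. Moving the sphere at a vertex along a path, or replacing the path over an edge, amounts to a change of variables in \eqref{face}.
\end{proof}

\begin{cor}\label{three}
For $n=3$ there is an algorithm that decides whether $\varphi$ moves across $\Delta$.
\end{cor}

\begin{proof}
Here $\E_z$ is the space of pairs of points in a finite union of circles and open intervals. It has finitely many components, each homotopy equivalent to a point, a circle or a torus. So there are finitely many markings to try. For each of them \eqref{face} is a system of linear equations over $\Z$, whose coefficients are winding numbers that can be read from the fibers.
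\end{proof}

For the rest of this section, $M$ is an oriented 4-manifold, $B$ is oriented, and $f$ is indefinite and fiber-connected, with regular fibers of genus at least 2 over $\Delta$. If $k=2$, then \eqref{face} is a system of equations in braid groups of surfaces on two strands. If $k=1$, one can do better.

\begin{df}
A \emph{labelling} assigns to each regular value in $\Delta$ an isotopy class of nonseparating simple closed curves in its fiber, invariantly under parallel transport, subject to two conditions.
\begin{enumerate}
\item Near $f(\varphi)$, the label is the vanishing cycle of $\varphi$.
\item Along any other fold arc, the label on the higher-genus side has a representative that is disjoint from the vanishing cycle and becomes the label on the lower-genus side after surgery.
\end{enumerate}
\end{df}

\begin{thm}\label{labels}
If $k=1$, then $\varphi$ moves across $\Delta$ through fiber-connected maps if and only if $\Delta$ has a labelling.
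\end{thm}

\begin{proof}
By Lemma~\ref{membrane}, such a movement exists exactly when there is a membrane whose circles in the regular fibers are nonseparating. Such a membrane gives a labelling.

Now suppose a labelling is given. On the higher-genus side of a fold arc, the label is not parallel to the vanishing cycle $a$, for otherwise it would become trivial after surgery. Therefore it determines a unique isotopy class in the complement of $a$ \cite[Lemma 3.16]{FM}.

At a crossing or a cusp, the regular part of the fiber is the complement of two vanishing cycles $a,b$ in the adjacent fiber of highest genus. At a cusp they meet once. At a crossing they are disjoint, and they are not parallel because the fibers are connected. In both cases there is a hyperbolic metric for which $a$ and $b$ are geodesics. The geodesic representative of the label then misses both, and we take it as the circle over the vertex. By (2) and the uniqueness just noted, it pushes into every adjacent region as the label of that region. At the other vertices choose any representative with this property. The same uniqueness shows that the chosen circles can be joined over the edges, so we have a marking.

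The space of curves isotopic to a given essential curve in a closed orientable surface of genus at least 2 is contractible \cite{EE,Gr}. Thus every equation \eqref{face} holds, and the marking extends to a membrane of nonseparating circles.
\end{proof}

If every region of $\Delta$ can be reached from $f(\varphi)$ along a path on which the genus never increases, the labels are forced, and Theorem~\ref{labels} is a finite check. Here is one such case.

\begin{prop}\label{r3}
Let fold arcs $A_1,A_2,A_3$ bound a triangle that contains no other critical values and lies on the lower-genus side of $A_1$ and on the higher-genus sides of $A_2$ and $A_3$. Measure the vanishing cycles $c_2,c_3$ of $A_2,A_3$ in a fiber just across $A_1$ from the triangle, using paths that run alongside $A_1$. The Reidemeister-3 crossing exists if and only if $c_2$ and $c_3$ can be isotoped to be disjoint.
\end{prop}

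\begin{proof}
Take $\varphi\subset A_2$, and let $\Delta$ be a lune slightly larger than the triangle. In the region across $A_1$, the circles of a membrane are isotopic to $c_2$. They continue across $A_3$, so they can be made disjoint from $c_3$.

Conversely, suppose $c_2$ and $c_3$ can be made disjoint. Each can be made disjoint from the vanishing cycle $c_1$ of $A_1$, so geodesic representatives of all three are pairwise disjoint. Since $A_2$ and $A_3$ cross and the fibers are connected, $c_2$ is still nonseparating after surgery on $c_1$ and $c_3$. Its images label the four regions of $\Delta$. Near the two crossings on $\varphi$ these images are the vanishing cycles of $\varphi$, so Theorem~\ref{labels} applies.
\end{proof}

\begin{ex}\label{r3ex}
The condition in Proposition~\ref{r3} can fail in any genus. Start with a crossing of $A_2$ and $A_3$, and let $F$ be the fiber on their common higher-genus side. Take an arc that cuts off this corner, and a section over the arc that traces a loop $\gamma$ in $F$ between $A_2$ and $A_3$. Perform a birth along this section, and let $A_1$ be the side of the resulting eye that faces the crossing. Then $c_2$ and $c_3$ are the old vanishing cycles, except that one of them has been changed by the point-pushing map along $\gamma$. If $\gamma$ fills $F$, this map is pseudo-Anosov \cite{Kra}. So $c_2$ and $c_3$ intersect essentially once $\gamma$ is replaced by a high power. The genus hypothesis in \cite[Proposition 2.9]{W} is therefore not enough for this type of triangle.
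\end{ex}

\section{Undecidability of movements}\label{undecidable}

Fix a finite presentation $G=\langle a_1,\dots,a_m\mid r_1,\dots,r_p\rangle$. By the Novikov--Boone theorem (see \cite{Mil}), it can be chosen so that no algorithm decides whether a word $w$ in the generators is trivial in $G$.

\begin{thm}\label{main}
Let $M$ be a closed connected oriented manifold of dimension $n\geq4$, let $1\leq k\leq n-2$, and fix a homotopy class of maps $M\to S^2$. There is a lune $\Delta\subset S^2$ and, for each word $w$, a fiber-connected indefinite Morse 2-function $f_w$ in that class, with a fold arc $\varphi_w$ of index $k$ along the bottom of $\Delta$, such that the following hold.
\begin{enumerate}
\item All the $f_w$ have the same critical image, and $f_w$ can be constructed effectively from $w$.
\item The arc $\varphi_w$ moves across $\Delta$ if and only if $w=1$ in $G$.
\end{enumerate}
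In particular, no algorithm decides whether a fold arc moves across a lune.
\end{thm}

The proof has three steps. We first encode the word problem as the problem of extending a section in the complement of a knotted surface (Lemma~\ref{surface}). We then remove this surface from the preimage of the lune by giving the projection a pole along it (Lemma~\ref{pole}). Finally we complete the result to a map on $M$ (Lemma~\ref{complete}).

Identify $S^2$ with $\C\cup\{\infty\}$. Let $R$ be the rectangle $[-5,5]\times[-\frac52,5]$ with its corners rounded, and let $O=R\cap\{|z|\geq4\}$, which is contractible. Let $D$ be a disk with a base point $*$ near its boundary. We also write $*$ for the constant section of $\C\times D\to\C$. Put $G'=G*\langle a_0\rangle$.

\begin{lemma}\label{surface}
There are a closed orientable surface $\Sigma\subset\{|z|<4\}\times\operatorname{int}D$, a homomorphism $\theta\co\pi_1((\C\times D)\setminus\Sigma)\to G'$, and a compact set $K\subset R\times D$ disjoint from $\Sigma$, with the following properties.
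\begin{enumerate}
\item The projection $\Sigma\to\C$ has only folds, which map diffeomorphically onto disjoint round circles. Near each fold curve there are fiber coordinates $(x,y)$ with $\Sigma=\{v=x^2,\ y=0\}$, where $v$ is a signed distance from the circle.
\item Over $1\leq|z|\leq3$, the surface is the product with a finite set $Z\subset D$. Every component of $\Sigma$ meets this product.
\item From a word $w$ one can compute a based loop $c_w$ in $D\setminus Z$, such that $\theta(c_w)=1$ if and only if $w=1$ in $G$.
\item Let $\sigma_w$ be the section over $R\cap\{|z|\geq\frac32\}$ that equals $*$ outside the strip $\{|\Rp z|\leq\frac12,\ \Cp z<0\}$ and traverses $c_w$ as $\Rp z$ increases across that strip. Then $\sigma_w$ lies in $K$. If $w=1$ in $G$, it extends to a section over $R$ that lies in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Braids.} Choose a small round disk $D'\subset D$ and disjoint co-oriented segments, called \emph{walls}: outer walls $e_0,\dots,e_m$ outside $D'$ and inner walls $e'_0,\dots,e'_m$ inside $D'$. Let $Z$ be the set of their endpoints. Reading $a_i^{\pm1}$ at each crossing of $e_i$ or $e'_i$ defines $\theta\co\pi_1(D\setminus Z,*)\to G'$. It kills $\partial D'$, so it factors through the wedge of an outer and an inner piece obtained by collapsing $\partial D'$ to a point.

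For $1\leq i\leq m$, represent $a_i$ by a loop that starts at $D'$ and crosses $e_i$ once and no other outer wall. Carrying $D'$ along a word $w$ in these loops, without rotating it, defines a pure braid $\alpha(w)$ on $Z$. On the wedge, $\alpha(w)$ fixes the fundamental group of the outer piece and conjugates that of the inner piece by $w^{\pm1}$.

Let $\beta_i$ be a full twist about a circle in $D'$ that encloses all the inner walls other than $e'_i$, crosses $e'_i$ once, and so leaves exactly one inner point outside. This circle reads $a_i^{\pm1}$. The twist conjugates the loops inside the circle by the circle, and it fixes the meridian of the remaining point, which reads a power of $a_i$. So $\beta_i$ changes $\theta$ by conjugating its restriction to the inner piece by $a_i^{\pm1}$. Choose the sense of the twist so that $\alpha(a_i)\beta_i$ preserves $\theta$. Then the group
\[\Gamma=\langle\alpha(a_1)\beta_1,\dots,\alpha(a_m)\beta_m,\ \alpha(r_1),\dots,\alpha(r_p)\rangle\]
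preserves $\theta$. The $\beta_i$ commute with all the braids $\alpha(w)$, so $\Gamma$ contains $\alpha(hr_lh^{-1})$ for every word $h$ and every $l$. Hence $\alpha(w)\in\Gamma$ whenever $w=1$ in $G$.

Choose an arc $\kappa$ from an endpoint of $e_0$ to an endpoint of $e'_0$ that otherwise misses the walls and crosses $\partial D'$ once. Choose the endpoints so that the loop $c$ surrounding $\kappa$ reads $a_0^{-1}a_0$. Let $c_w$ be a based loop freely homotopic to the result of transporting $c$ along $\alpha(w)$. We take it to be a word in a fixed finite set of loops, which can be computed from $w$. In the wedge one sees that $\theta(c_w)$ is conjugate to $w^{-1}a_0^{-1}wa_0$. This proves (3).

\emph{The surface.} Choose disjoint round disks in $\{|z|<1\}$, called \emph{holes}: one called $E_0$, and two for each listed generator $\gamma$ of $\Gamma$. Let $U$ be $\{|z|\leq3\}$ with the interiors of the holes removed. Let the configuration $Z$ vary over $U$ so that it performs $\gamma$ around one hole of each pair and $\gamma^{-1}$ around the other. Keep it constant outside disjoint disks in $\{|z|<1\}\setminus E_0$, one around each pair. This defines $\Sigma$ over $U$. Since $\Gamma$ preserves $\theta$, we can extend $\theta$ to the complement of $\Sigma$ over $U$ by sending all loops in the section $*$ to 1.

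We close up $\Sigma$ by repeating the following operation. Suppose that over a circle two sheets are the endpoints of a family of arcs in the fibers, that these arcs miss the other sheets, and that $\theta$ kills the loop surrounding an arc. Shrinking the arcs joins the two sheets along a fold as in (1), over a parallel circle. Over the annulus containing this fold, the complement of $\Sigma$ is a bundle over $S^1$. The fundamental group of its fiber is that of the punctured disk modulo the surrounding loop. So $\theta$ extends over the annulus, and it induces a monodromy-invariant homomorphism for the remaining sheets. Apply this operation as follows.
\begin{itemize}
\item Over $3<|z|<4$, join the two ends of every wall.
\item Over $E_0$, join the two ends of $\kappa$.
\item Over a hole for $\alpha(r_l)^{\pm1}$, join the two ends of every inner wall.
\item Over a hole for $(\alpha(a_i)\beta_i)^{\pm1}$, first join the two ends of every inner wall other than $e'_i$; the motion returns each of these walls to itself. Then join the two points left in $D'$ along the straight segment between them. The loop surrounding this segment is now homotopic to $\partial D'$.
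\end{itemize}
In each hole the remaining sheets are constant. Extend them, and $\theta$, over the central disk as a product. Give each point of $Z$ the sign of the exponent read by its positive meridian. Every fold joins sheets of opposite signs, so $\Sigma$ is orientable. This proves (1) and (2).

\emph{The section.} Let $\cP\to U$ be the bundle whose fibers are obtained from $D$ by deleting small open disks around the sheets. We may assume that $c$ and the fixed generating loops lie in these fibers. There is a section $s_0$ over $E_0$ that misses $\Sigma$ and has boundary $c$, because $c$ can be contracted once the ends of $\kappa$ have been joined. Let $K$ be the part over $R$ of the union of $\cP$, $s_0$ and $\C\times N$, where $N$ is a collar of $\partial D$ containing $*$.

Suppose $w=1$ in $G$. Choose a point $z_1\in U$ near $E_0$. There is a section of $\cP$ over $U\setminus\{z_1\}$ that equals $c$ on $\partial E_0$ and equals $*$ outside a small disk containing $E_0$ and $z_1$. Around $z_1$ it traces $c^{-1}$. Since $\alpha(w)\in\Gamma$, there is a path from $z_1$ to a point $z_2$ with $1<|z_2|<\frac32$ along which $Z$ performs the braid $\alpha(w)$. Drag $z_1$ along this path by an isotopy supported in the interior of $U\cap\{|z|\leq\frac32\}$. Lift the isotopy to $\cP$, preserving $*$, and use it to transport the section.

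The new section is unchanged on the boundaries of the holes and equals $*$ on $|z|=\frac32$. Around $z_2$ it traces $c_w^{-1}$, up to free homotopy. So on $|z|=1$ it is freely homotopic to $c_w$. Replace it over $1\leq|z|\leq\frac32$ by a homotopy to $\sigma_w$. Fill it in by $s_0$ over $E_0$ and by $*$ over the other holes. This proves (4).
\end{proof}

Let $F$ be a closed connected $(n-2)$-manifold. Let $Y$ be a point if $n=4$ and the sphere $S^{n-4}$ otherwise. Embed $D\times Y$ in a ball in $F$, and put $\Sigma_Y=\Sigma\times Y\subset\C\times F$. We regard $K$ and $\sigma_w$ as lying in $\C\times D\times\{\mathrm{pt}\}$. Forget $Y$ and collapse the complement of $\C\times\operatorname{int}D\times Y$ to a point. This maps $(\C\times F)\setminus\Sigma_Y$ to $S^4\setminus\Sigma$. In this way $\theta$ is defined on $\pi_1((\C\times F)\setminus\Sigma_Y)$, and it kills $\pi_1(\{a\}\times F)$ when $|a|\geq4$.

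\begin{lemma}\label{pole}
There is a proper indefinite Morse 2-function $g\co(\C\times F)\setminus\Sigma_Y\to\C$, equal to the projection outside a thin neighborhood of $\Sigma_Y$ disjoint from $K$, with the following properties.
\begin{enumerate}
\item Every $a$ with $|a|\geq4$ is a regular value, and $g^{-1}(a)$ consists of $\{a\}\times F$ and a parallel copy of $\Sigma_Y$.
\item There are disjoint sections $s_i$ of $g$ over $R$, one near each component of $\Sigma_Y$, such that the fibers over $R$ become connected when each $s_i$ is joined by a fiberwise tube to a constant section in $F\setminus(D\times Y)$.
\item The manifold $g^{-1}(\partial R)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed orientable surface in $\R^4$ has trivial normal bundle. So $\Sigma$ is the transverse zero set of a complex function $Q$ on a thin neighborhood. Near each fold curve write $z=z_0+(r\pm v)e^{iu}$. After a homotopy of the framing, and possibly a change of the sign of $y$, we may assume there that
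\[Q=e^{i\psi(u)}\zeta,\qquad\zeta=v-x^2+iy.\]
Let $\rho$ be a cutoff function that is supported in the neighborhood and equals 1 near $\Sigma$. For small $\eps>0$ define, on $(\C\times D)\setminus\Sigma$, the proper map
\[g=z+\frac{\eps\rho}{Q}.\]

We first find its critical points. Where $\rho$ is not locally 1, the map $g$ is $C^1$-close to $z$ and so is a submersion. Elsewhere
\[dg=dz-\eps\,dQ/Q^2,\]
which agrees with $dz$ on $\ker dQ$. If the neighborhood is thin, $dz$ is an isomorphism on $\ker dQ$ except at the points near the fold curves where $x=0$. Consider such a point in the coordinates $(u,x,\zeta)$. If $\eps/|\zeta|^2$ is small, then $dg$ is close to $dz$. If it is large, then $dg$ is an isomorphism on the $\zeta$-plane. So at a critical point $x=0$, and $|\zeta|/\sqrt\eps$ lies between two fixed positive constants.

Substitute $x=\eps^{1/4}x'$ and $\zeta=\eps^{1/2}\omega$. Then
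\[g-z_0=e^{iu}\Bigl(r+\sqrt\eps\,\bigl(\pm(x'^2+\Rp\omega)+e^{-i(\psi(u)+u)}/\omega\bigr)\Bigr).\]
Use the coordinates $(u,v/\sqrt\eps)$ on the target. As $\eps\to0$, the map $g$ converges smoothly on compact subsets of $\{\omega\neq0\}$ to
\[(u,x',\omega)\mapsto\Bigl(u,\ x'^2+\Rp\bigl(\omega+b(u)/\omega\bigr)\Bigr),\qquad b(u)=\pm e^{-i(\psi(u)+u)}.\]
For each $u$ the second coordinate has two critical points, given by $x'=0$ and $\omega^2=b(u)$. Both are nondegenerate of index 1. Hence for small $\eps$ the critical points of $g$ are folds. Their images run $C^1$-close to the circles of Lemma~\ref{surface}, and they have index 1 in the direction of increasing $v$.

Compose $g$ with the projection that forgets $Y$, and extend it over the rest of $\C\times F$ by $z$. If $n>4$, add a small multiple of a height function on $Y$ to the $v$-coordinate of $g$, cutting off near the critical set. This splits each fold into two, of indices $1$ and $n-3$. A further small perturbation puts the critical image in general position. Property (1) is now clear from the formula for $g$.

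In each component of $\Sigma_Y$ choose a point over $z_*=-2.9i$, which is not in $R$. On the vertical normal disk through this point, $g=z_*+\eps/Q$. So this disk contains a section $s_i$ over $R$.

Fix a point $a$ in each component of the complement of the circles in $R$. For small $\eps$, the fiber $g^{-1}(a)$ is given near $\Sigma_Y$ by $(z-a)Q+\eps\rho=0$. It is thus the usual smoothing of $(\{a\}\times F)\cup\Sigma_Y$ along the transverse intersection of the two parts. This intersection has codimension two in each part, so deleting a neighborhood of it disconnects neither $F$ nor any component of $\Sigma_Y$. The tubes therefore make this fiber connected. Every other regular fiber over $R$ is obtained from one of these by crossing folds in the direction of increasing $v$. This attaches handles of index $1$ or $n-3$ to an $(n-2)$-manifold, which preserves connectedness. So (2) holds.

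By (2), each component of $g^{-1}(\partial R)$ contains the restriction to $\partial R$ of $*$ or of some $s_i$. All these sections meet the fiber over $-\frac52i$. That fiber is connected, by the description above and Lemma~\ref{surface}(2). This proves (3).
\end{proof}

Let $X\to R$ be the fiber-connected map obtained from $X_0=g^{-1}(R)$ by adding the tubes of Lemma~\ref{pole}(2).

\begin{lemma}\label{complete}
For a suitable $F$, the prescribed homotopy class contains a fiber-connected indefinite Morse 2-function $f\co M\to S^2$ whose restriction over $R$ is $X\to R$. If $c_w$ lies in the image of $\pi_1(f^{-1}(O))\to\pi_1(X)$, then $w=1$ in $G$.
\end{lemma}

\begin{proof}
Homotopy classes of maps $M\to S^2$ correspond to framed cobordism classes of submanifolds of codimension two. Each class has a nonempty connected representative $F$, which for $n=4$ we take to have genus at least 2. Identify a tubular neighborhood of $F$ with $\C\times F$. By Lemma~\ref{pole}(1), a regular fiber of $g$ is framed cobordant to the union of $F$ and a framed submanifold of a disjoint ball. Adding the latter is the action on $[M,S^2]$ of an element of $\pi_n(S^2)$ that does not depend on $F$. This action is a bijection. So we can choose $F$ so that the fibers of $g$ represent the prescribed class.

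Next we embed $X$ in $M$. Each section to which a tube is attached has a neighborhood $R\times D^{n-2}$ in $X_0$. Squeeze this neighborhood in the $R$ direction toward a regular value, by a factor that equals 1 near $\partial D^{n-2}$ and is very small on the inner half of $D^{n-2}$. This re-embeds $X_0$ so that the inner halves are thin tubular neighborhoods of framed disks. The complement of $X_0$ is connected, since $\partial X_0$ is. So the disks can be joined in the required pairs by framed ambient surgeries along disjoint arcs in the complement. Thickening the resulting tubes embeds $X$, and the framed cobordism class of the fiber is unchanged.

The manifold $M\setminus\operatorname{int}X$ is connected, and its boundary carries a fiber-connected indefinite Morse function onto $\partial R$. By the existence theorem of Gay and Kirby \cite[Theorem 1.1]{GK1}, such a function on the boundary of a compact connected oriented manifold of dimension at least 4 extends to a fiber-connected indefinite Morse 2-function to the disk. Using the disk $S^2\setminus\operatorname{int}R$, we obtain $f$.

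For the last statement, pinch each tube to an arc in every fiber. This maps $X$ to a space homotopy equivalent to a wedge of $X_0$ and one circle $t_i$ for each tube. Combining this with $\theta$ gives a homomorphism $\pi_1(X)\to G'*L$, where $L$ is free on the $t_i$. It sends $c_w$ to $\theta(c_w)\in G'$. Over $O$ the fiber is a connected sum of $F$ with the components of $\Sigma_Y$, and $\theta$ kills $\pi_1(F)$. So the image of $\pi_1(f^{-1}(O))$ lies in the subgroup generated by the groups $t_iG't_i^{-1}$. The conjugates of $G'$ by the elements of $L$ generate their free product, so this subgroup meets $G'$ trivially. Lemma~\ref{surface}(3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ell=[-\frac92,\frac92]\times\{-2\}$. Choose a lune $\Delta\subset R$ with bottom edge $\ell$ and top edge $\tau\subset O$. Let $W$ be a thin rectangular neighborhood of $\ell$ that meets $\tau$ in two short arcs $\tau_\pm$.

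We need a fiber-connected indefinite model $\mu\co W\times D^{n-2}\to W$ that equals the projection near the boundary. It must have a fold arc of index $k$ over $\ell$, whose vanishing spheres extend to a smooth family over the whole part of $W$ above $\ell$. For $k\geq2$, perform a birth to create a long eye with $\ell$ in its upper side, with indices $k-1$ and $k$ in the upward direction.

For $k=1$, create a small eye at the left end of $W$, with indices $n-3$ and $n-2$ in the rightward direction. Use \eqref{push} to extend a finger from its right side along $W$, so that $\ell$ lies in the lower side of the finger. This side has index 1 in the upward direction. Over a segment crossing the finger, the set $\{y=0\}$ in the chart of \eqref{push} is a sphere. It is both the ascending manifold of the lower critical point and the descending manifold of the upper one. Pushing its level spheres slightly in the $y$ direction takes them off the descending manifold, so they continue past the upper critical point. This can be done smoothly along the finger, so the model has the required property.

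Let $\Omega\cong W\times D^{n-2}$ be a thin fiberwise tubular neighborhood of $\sigma_w|_W$ in $X$, on which $f$ is the projection. Define $f_w$ to be $\mu$ on $\Omega$ and $f$ elsewhere, and let $\varphi_w$ be the new fold arc over $\ell$. Then $f_w$ is homotopic to $f$, indefinite and fiber-connected, and its critical image does not depend on $w$. Over the middle of $W$ the model is a product, and $\Omega$ can be taken to be a concatenation of fixed tubes around the letters of $c_w$. So $f_w$ is obtained from a fixed fibration by filling a rectangle with blocks from a finite list, in an order computed from $w$. This proves (1).

Suppose $w=1$ in $G$. By Lemma~\ref{surface}(4), $\sigma_w$ extends to a section over $R$, and $\Omega$ extends to a tubular neighborhood $R\times D^{n-2}$ of this section. Continue the family of spheres from the top of $W$ along vertical lines, keeping it constant in the factor $D^{n-2}$. The result is a membrane, so $\varphi_w$ moves across $\Delta$.

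Suppose that $\varphi_w$ moves across $\Delta$. By Lemma~\ref{membrane} there is a membrane. Choosing a point continuously on each of its spheres shows that $\varphi_w$ is homotopic in $X$, relative to its ends, to a section of $f_w$ over $\tau$. Over $\tau\setminus W$ this section lies in $f^{-1}(\tau)$. Over $\tau_\pm$ it lies in $\Omega\cup f^{-1}(\tau_\pm)$, which deformation retracts to $f^{-1}(\tau_\pm)$. Both $\varphi_w$ and $\sigma_w|_\ell$ lie in the ball $\Omega$. It follows that $\sigma_w|_\ell$ is homotopic in $X$, relative to its ends, to a path in $f^{-1}(O)$. Closing it up along the section $*$ shows that $c_w$ is in the image of $\pi_1(f^{-1}(O))$. By Lemma~\ref{complete}, $w=1$ in $G$.
\end{proof}

\section{Refined undecidability results in dimension four}\label{refinements}

Let $n=4$. For $k=2$ the movements in Theorem~\ref{main} keep the fibers connected, but for $k=1$ they split off spheres. One might hope that the labelling problem of Theorem~\ref{labels}, which excludes this, is decidable. It is not.

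We use the following operation. Given two disjoint sections over a subsurface $V$ of the base, called \emph{feet}, attach a tube along them in each fiber over $V$, and let the tube pinch off along $\partial V$. This adds indefinite folds over $\partial V$, whose vanishing cycle is the belt circle of the tube. If $V$ is a disk and the total space is connected, the operation is a connected sum with $S^1\times S^3$.

\begin{thm}\label{connected}
For every closed connected oriented 4-manifold $M$ there are an integer $q$ and an effectively constructed family of fiber-connected indefinite Morse 2-functions $f_w\co M\#q(S^1\times S^3)\to S^2$, with a common critical image, such that the following holds for a fixed lune $\Delta$ and a fold arc $\varphi_w$ of index 1. If $w=1$ in $G$, then $\varphi_w$ moves across $\Delta$ through fiber-connected maps. Otherwise it does not move across $\Delta$ at all.
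\end{thm}

\begin{proof}
Take $f$ and $\Delta$ as in Section~\ref{undecidable}. The regular fibers of $f$ over $R$ have genus at least 2. Choose a rectangle in $R$ that contains $\Delta$ and has $\ell$ in its bottom edge. Divide it into closed disks $V_1,\dots,V_q$ that meet along a trivalent graph, as follows. The disks $V_1$ and $V_2$ make up the part where $|z|\geq\frac32$, and only $V_1$ meets the bottom edge. Each hole is one of the disks. The other disks, called \emph{free}, form a fine subdivision of what remains.

Choose disjoint feet $p_i,p'_i$ over each $V_i$. For $i=1,2$, both are parallel copies of $\sigma_w$. Over a hole, $p_i$ is parallel to $s_0$ or to $*$, as in Lemma~\ref{surface}. Over a free disk, $p_i$ is a constant section in the collar $N$, away from $*$. For $i\geq3$, the foot $p'_i$ is constant in $F\setminus D$. Enlarge the disks slightly, without moving the bottom edge of $V_1$, and attach tubes over them. Call the result $f_w$, and let $\varphi_w$ be the new fold arc over $\ell$. Different thin enlargements give equivalent maps, so in arguing about a given $w$ we may take them as thin as we like.

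Suppose $\varphi_w$ moves across $\Delta$. Collapse the first two tubes fiberwise onto $\sigma_w$, and undo the other connected sums, which lie away from $\partial\Delta$. This gives a map to $X$ that is fiber-preserving over $\partial\Delta$ and takes $\varphi_w$ to $\sigma_w|_\ell$. As in the proof of Theorem~\ref{main}, a membrane then shows that $w=1$ in $G$.

Suppose $w=1$ in $G$. We construct a family of disks $d_z$ in the regular parts of the fibers of $f$ such that, for $z\in V_i$, the foot $p_i(z)$ is inside $d_z$ and the foot $p'_i(z)$ is outside. Start with a thin tubular neighborhood of the section from Lemma~\ref{surface}(4). It can be chosen to have this property over all the disks that are not free.

Treat the free disks one at a time. Let $V_i$ be the next one, and call the feet belonging to the disks already treated \emph{old}. Over $V_i$, the old feet of a disk $V_j$ are present only over the proper subset $V_j\cap V_i$ of $\partial V_i$. Extend those that lie in $\cP$ to disjoint sections over all of $\partial V_i$, missing $p_i$. Choose a section $s$ over $V_i$ inside the disks $d_z$ that misses these extended feet. The bundle $\cP$ is trivial over $V_i$ and has connected fiber, so there is a homotopy from $s$ to $p_i$.

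In general position, this homotopy meets the extended feet at finitely many points of the annulus $\partial V_i\times I$. Choose an isotopy of the annulus, fixed on its boundary, that moves each point belonging to a foot of $V_j$ out of $(V_j\cap V_i)\times I$. Lift it to the bundle, preserving the extended feet, and use it to deform the homotopy. The new homotopy misses the old feet themselves. It therefore extends to a fiberwise isotopy, supported over a neighborhood of $V_i$, that fixes the old feet and takes $s$ to $p_i$. Applying this isotopy to the disks $d_z$ completes the inductive step.

The required property persists over thin enlargements of the $V_i$. So the curves $\partial d_z$ survive in the fibers of $f_w$. They are nonseparating there, because for $z\in V_i$ a loop passing once through the $i$th tube meets $\partial d_z$ an odd number of times. Near $\ell$ they are isotopic to the belt circle of the first tube. Thus they form a labelling, and Theorem~\ref{labels} applies.
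\end{proof}

According to \cite[Proposition 2.11]{W}, an arc whose image has no crossings can always be moved toward its lower-genus side when the fibers have genus at least 2. A membrane contains a section, so Gompf's disks without sections \cite{Go} already show that a further hypothesis is needed. In fact no decidable hypothesis can be both necessary and sufficient.

\begin{thm}\label{nocrossings}
There is an effectively constructed family of fiber-connected indefinite Morse 2-functions $f_w\co M_w\to S^2$ on closed oriented 4-manifolds, with a common critical image and with regular fibers of genus at least 2, such that the following holds for a fixed lune $\Delta$ and a fold arc $\varphi_w$ of index 2. The image of $\varphi_w$ contains no crossings, and $\varphi_w$ moves across $\Delta$ if and only if $w=1$ in $G$.
\end{thm}

\begin{proof}
First note that a trivial surface bundle over a disk can be replaced by an indefinite Morse 2-function that has the same boundary and no continuous section. The mechanism is the covering obstruction mentioned in the introduction of \cite{Go}. Attach tubes over a smaller disk to make the genus even and positive. Choose an orientation-preserving involution of the fiber that exchanges the two sides of a separating curve. Inside the smaller disk, insert an achiral Lefschetz fibration with trivial total monodromy that has this involution as its monodromy along some circle. Wrinkle the Lefschetz points into indefinite folds and cusps \cite{Le}. Then surger the separating curve in the fibers over a thin annulus around the circle. Over the circle the fibers now have two components, which the monodromy exchanges, so there is no section. Call the result an \emph{obstruction}.

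Let $F$ have genus 2. The map $g$ of Lemma~\ref{pole} extends to $S^2\times F\to S^2$. Insert an obstruction in every component of its fiber over a small disk in $4<|z|<5$, and call the result $g_1$. Let $g_2$ be the trivial bundle $S^2\times F\to S^2$, with an obstruction inserted over a small disk in $|z|<1$. Neither map has a section over $|z|\leq5$.

Form the disjoint union of $g_1$ and $g_2$. Attach \emph{small} tubes, over slight enlargements of the cells of a fine cell decomposition of $S^2$, so as to connect all components of all fibers. Choose their feet to miss $K$ in $g_1$, and to miss the section $*$ of $g_2$ over $|z|\geq1$. Then attach one more tube over the annulus $\frac32\leq|z|\leq2$, with feet $\sigma_w$ in $g_1$ and $*$ in $g_2$. Finally perform a birth along the section $*$ of $g_2$, over a small disk of regular values near $\infty$. This defines $f_w$. Let $\varphi_w$ be an arc in one side of the new eye. Let $\Delta$ be a lune on its lower-genus side whose interior contains the disk $|z|\leq5$ and all the enlarged cells that meet this disk.

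If $w=1$ in $G$, follow the section of Lemma~\ref{surface}(4) over $|z|\leq\frac32$, pass through the annular tube, and continue along $*$ in $g_2$. As in Theorem~\ref{main}, a tubular neighborhood of this section contains a membrane.

Conversely, a membrane gives a smooth section over the interior of $\Delta$. The belt circles of each tube, together with its folds, form a hypersurface. The complement of these hypersurfaces is identified fiberwise with the complement of the feet in $g_1\sqcup g_2$. Make the section transverse to the hypersurfaces. The components of their preimages that meet $|z|\leq5$ are disjoint circles, each lying in the cell or annulus of its tube.

Consider the circles that bound disks in their own cell or annulus. Over each maximal such disk, replace the section by the foot that it approaches from outside the disk. Over $|z|\leq5$ we obtain a section of $g_1\sqcup g_2$ that is continuous except along essential circles in the annulus, where it jumps between $\sigma_w$ and $*$. There is at least one such circle, since neither $g_1$ nor $g_2$ has a section. The innermost one encloses the obstruction of $g_2$, so inside it we have a section of $g_1$. There $g_1$ agrees with $g$, and the boundary of this section is $\sigma_w$. Thus $c_w$ is nullhomotopic in $(\C\times F)\setminus\Sigma$. Hence $\theta(c_w)=1$, and $w=1$ in $G$.
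\end{proof}

\begin{rmk}
Theorem~\ref{main} holds on any prescribed manifold, but the two refinements do not come with this much control. The first adds summands $S^1\times S^3$, and in the second the manifold may depend on $w$. We do not know whether they hold on every closed oriented 4-manifold.
\end{rmk}

\end{document}
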